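\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\length}{length}

\begin{document}

\title{The Loewner driving function of arcs of variable phase}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Tsai found an equation for the Loewner driving function of a slit along which a quadratic differential has constant phase. We extend it to every slit whose tangent has one-sided limits. One new term appears, an integral of Abel type in the phase. Using this equation and an inverse formula, we prove that a slit is exactly half a derivative smoother than its driving function, in all H\"older--Zygmund, Besov and Sobolev classes above the critical index. This settles a conjecture stated by Rohde and Wang, that $C^{\alpha+1/2}$ curves have $C^{\alpha}$ driving functions: it holds for every non-integer $\alpha>1/2$ and fails for every integer. We also characterize the driving functions of asymptotically smooth slits.
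\end{abstract}

\maketitle

\section*{Introduction}
Let $\HH$ be the upper half-plane. A \emph{slit} is a simple curve $\gamma:[0,T)\to\overline{\HH}$ with $\gamma(0)=\xi_0\in\RR$ and $\gamma(0,T)\subset\HH$. Put $H_t=\HH\setminus\gamma(0,t]$. We always parameterize by half-plane capacity, so that there is a conformal map $f_t$ of $\HH$ onto $H_t$ with $f_t(z)=z-2t/z+O(z^{-2})$ at infinity. Its inverse $g_t$ solves the chordal Loewner equation
\[\dot g_t(z)=\frac{2}{g_t(z)-\xi(t)},\]
where $\xi(t)=g_t(\gamma(t))$ is the \emph{driving function}. Dots denote derivatives in $t$ and primes denote derivatives in $z$. We refer to \cite[Chapter 4]{Law} for this background.

Tsai \cite[Theorem 1.2]{Tsai} obtained an identity for $\xi$, and from it a first order differential equation, when $\gamma$ is a $\phi$-trajectory arc of a K\"uhnau quadratic differential $Q(w)dw^2$. This means that the phase $\frac12\arg[Q(\gamma)\dot\gamma^2]$ is constant. In current language the equation is that of $\mathrm{SLE}_0(\rho)$. Its solutions have since been described as trajectories or flow lines in \cite{ABKM}, \cite{Kru} and \cite{Zha}, in parallel with the random theory of \cite{MS}. These descriptions concern piecewise analytic curves. Here we let the phase be any function with one-sided limits, so that the slit need have no relation to $Q$.

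For such slits one can ask how the smoothness of $\gamma$ is related to that of $\xi$. Wong \cite{Wong} and Lind and Tran \cite{LT} showed that a $C^\alpha$ driving function, $\alpha>1/2$, generates a $C^{\alpha+1/2}$ curve when $\alpha+1/2$ is not an integer. Less is known in the other direction. Earle and Epstein \cite{EE} proved that $C^n$ slits, $n\ge2$, have $C^{n-1}$ driving functions. Rohde and Wang \cite{RW} stated the conjecture that $C^{\alpha+1/2}$ curves have $C^\alpha$ driving functions for all $\alpha>1/2$. They proved it for $\alpha\le3/2$, with a logarithmic loss at $\alpha=1$ and at $\alpha=3/2$. We decide the conjecture for every $\alpha$, as a special case of an equivalence in Besov and Sobolev spaces.

For rougher curves, sufficient conditions on $\xi$ for rectifiability are given in \cite{RTZ} and \cite{FS}. Wang \cite{Wang} showed that $\dot\xi\in L^2$ characterizes the Weil--Petersson curves, which are the chord-arc curves with arclength parameterization in $H^{3/2}$ (see \cite{Bis}). We give a necessary and sufficient condition on $\xi$ for the larger class of asymptotically smooth curves.

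\section{Main results}
\subsection*{Definition}
A slit is \emph{regulated} if each arc $\gamma[0,t]$ is rectifiable and its derivative with respect to arclength is $e^{i\theta}$ almost everywhere, where $\theta$ has one-sided limits at every point, including the base. We regard $\theta$ as a right-continuous function of $t$. We normalize it so that $\theta_0=\theta(0)\in[0,\pi]$ and so that its jump at a corner is $\pi$ minus the angle on the left of the curve.

\medskip
Every piecewise $C^1$ arc is regulated. Cusps, infinitely many corners and tangency to $\RR$ are all allowed. Let
\begin{equation}\label{Q}
Q(w)=R(w-\xi_0)^N\prod_{j=1}^n(w-a_j)^{\alpha_j},
\end{equation}
where $R\neq0$, the exponents $N,\alpha_j$ are real, no $a_j$ lies on $\gamma[0,T)$, and the non-real $a_j$ occur in conjugate pairs with equal exponents. The differentials in \cite[Theorem 1.2]{Tsai} have this form, since for them $Q'/Q$ is real on $\RR$. The choice $Q=1$ is available for every slit. Using a continuous branch of $\arg Q$ along $\gamma$, define the \emph{phase} $\phi$ and its increment $\psi$ by
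\[\phi(t)=\theta(t)+\tfrac12\arg Q(\gamma(t)),\qquad \psi(t)=\phi(t)-\phi(0+),\qquad\psi(0)=0.\]

For $0\le s<t$, let $C^-(s,t)<\xi(t)<C^+(s,t)$ be the two preimages of $\gamma(s)$ under $f_t$, and put
\[L(s,t)=C^+(s,t)-C^-(s,t),\qquad K(s,t)=\frac{2}{C^+(s,t)-\xi(t)}+\frac{2}{\xi(t)-C^-(s,t)}.\]
Both functions are continuous. As $s$ increases to $t$, $K$ increases and $L$ decreases to $0$. Let $\omega_t$ be the measure on $[0,t]$ with $\omega_t[s,t]=L(s,t)$; it is a multiple of harmonic measure seen from infinity. Finally write $C^\pm(t)=C^\pm(0,t)$ and $A_j(t)=g_t(a_j)$, with $g_t$ extended by reflection, and set
\[\mu^+=(N+2)\frac{\theta_0}{\pi}-2,\qquad \mu^-=(N+2)\Big(1-\frac{\theta_0}{\pi}\Big)-2,\qquad \Sigma_0=N\xi_0+\sum_{j}\alpha_ja_j,\]
\[V(t)=-\frac{\mu^-}{C^-(t)-\xi(t)}-\frac{\mu^+}{C^+(t)-\xi(t)}-\sum_{j}\frac{\alpha_j}{A_j(t)-\xi(t)}.\]

We start from a formula of Schwarz--Christoffel type.

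\begin{theorem}\label{SC}
Let $\gamma$ be a regulated slit, let $Q$ be as in \eqref{Q}, and fix $t\in(0,T)$. For $x\in[C^-,C^+]$ define $s(x)$ by $f_t(x)=\gamma(s(x))$. Then, with branches that agree near infinity,
\begin{multline*}
Q(f_t(z))f_t'(z)^2=R(z-\xi)^2(z-C^-)^{\mu^-}(z-C^+)^{\mu^+}\\
\times\prod_{j}(z-A_j)^{\alpha_j}\exp\Big(\frac2\pi\int_{C^-}^{C^+}\frac{\psi(s(x))}{x-z}\,dx\Big),
\end{multline*}
where $\xi$, $C^\pm$ and $A_j$ are evaluated at $t$.
\end{theorem}

This leads to the equation for the driving function.

\begin{theorem}\label{driving}
Let $\gamma$ be a regulated slit and let $Q$ be as in \eqref{Q}. Then for all $t\in(0,T)$,
\begin{equation}\label{integrated}
2\xi(t)=\Sigma_0-\mu^-C^-(t)-\mu^+C^+(t)-\sum_{j}\alpha_jA_j(t)-\frac2\pi\int_0^t\psi\,d\omega_t.
\end{equation}
Moreover:
\begin{enumerate}
\item[(a)] If $\psi$ has locally bounded variation on $[0,T)$, then $\xi$ is locally absolutely continuous on $[0,T)$, and for almost every $t$
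\[\dot\xi(t)=V(t)-\frac1\pi\int_{(0,t)}K(s,t)\,d\psi(s).\]
\item[(b)] Let $t\in(0,T)$. Suppose that $|\psi(s)-\psi(t)|\le m(|s-t|)$ for $s$ near $t$, where $m$ is increasing and $\int_0^1m(u)u^{-3/2}du<\infty$. Then $\xi$ is differentiable at $t$ and
\begin{equation}\label{ode}
\dot\xi(t)=V(t)-\frac1\pi\Big[\psi(t)K(0,t)+\int_0^t\big(\psi(t)-\psi(s)\big)\,d_sK(s,t)\Big].
\end{equation}
\item[(c)] The equation $\dot\xi=V$ holds throughout $(0,T)$ if and only if the phase is constant.
\end{enumerate}
\end{theorem}

Theorem 1.2 of \cite{Tsai} is the case $\psi\equiv0$, $N\in\{0,1,\ldots\}$ of \eqref{integrated} and \eqref{ode}.

Near the tip of a smooth slit $K(s,t)$ is close to $2/\sqrt{t-s}$, so the new term resembles an integral of order one half. The next theorem inverts it. Set $\xi(t)=\xi_0$ for $t<0$ and define
\[D^{1/2}\xi(t)=\frac1{2\sqrt\pi}\int_0^\infty\frac{\xi(t)-\xi(t-u)}{u^{3/2}}\,du.\]
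We write $B^\sigma_{p,q}$ for the Besov spaces and $H^{\sigma,p}$ for the Sobolev (Bessel potential) spaces. The H\"older--Zygmund space $\Lambda^\sigma=B^\sigma_{\infty,\infty}$ equals $C^\sigma$ when $\sigma>0$ is not an integer. In the remaining statements $\gamma$ is an arbitrary slit and $J\subset(0,T)$ is an open interval.

\begin{theorem}\label{velocity}
Suppose that $\xi\in C^{1/2+\epsilon}_\loc(J)$ with $0<\epsilon<1/2$. Then $\gamma$ is $C^1$ on $J$, $\dot\gamma\ne0$, and the function $\mathcal R$ defined by
\[\log\dot\gamma=-\frac{i\sqrt\pi}{2}D^{1/2}\xi+\mathcal R\]
has the following property. For all $\tau>0$ and $1\le p\le\infty$,
\[\xi\in B^{\tau+1/2}_{p,\infty,\loc}(J)\quad\Longrightarrow\quad\mathcal R\in B^{\tau+\epsilon/2}_{p,\infty,\loc}(J).\]
\end{theorem}

That $\gamma$ is $C^1$ is due to Wong \cite{Wong}. What we add is that $\mathcal R$ is smoother than the main term, at every order. Theorems \ref{driving} and \ref{velocity} together give an exact correspondence.

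\begin{theorem}\label{regularity}
Let $\cE^\sigma$ denote either $B^\sigma_{p,q}$ with $1\le p,q\le\infty$, or $H^{\sigma,p}$ with $1<p<\infty$. If $\sigma>1/p$, the following are equivalent:
\begin{enumerate}
\item[(a)] $\xi\in\cE^{\sigma+1/2}_\loc(J)$;
\item[(b)] $\gamma\in\cE^{\sigma+1}_\loc(J)$ and $\dot\gamma\ne0$ on $J$;
\item[(c)] $\gamma(J)$ is locally rectifiable and its arclength parameterization is in $\cE^{\sigma+1}_\loc$.
\end{enumerate}
\end{theorem}

For instance, if $1<p<\infty$, the curvature is locally in $L^p$ exactly when $\xi\in H^{3/2,p}_\loc$. The case $p=q=\infty$ decides the conjecture.

\begin{corollary}\label{conjecture}
Let $\alpha>1/2$ and let $\gamma(J)$ be a $C^{\alpha+1/2}$ arc. If $\alpha$ is not an integer, then $\xi\in C^\alpha_\loc(J)$. If $\alpha$ is an integer, then $\xi\in\Lambda^\alpha_\loc(J)$, but $\xi$ need not lie in $C^{\alpha-1,1}_\loc(J)$. Also, for integers $k\ge1$, a $C^{k,1}$ arc has $\xi\in C^{k,1/2}_\loc(J)$.
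\end{corollary}

Thus the logarithm in \cite{RW} is necessary at $\alpha=1$ and can be removed at $\alpha=3/2$. We do not treat the borderline $\sigma=1/p$ for finite $p$, where the theorem of \cite{Wang} lies. For $p=\infty$ we have the following endpoint result.

\begin{theorem}\label{endpoint}
The following are equivalent. In both, $I=[t_1,t_2]$, and the limit is taken as $|I|\to0$, uniformly for $I$ in any compact subset of $J$.
\begin{enumerate}
\item[(a)] The arc $\gamma(J)$ is asymptotically smooth, that is,
\[\frac{\length\gamma(I)}{|\gamma(t_2)-\gamma(t_1)|}\to1.\]
\item[(b)] The driving function satisfies
\[\frac1{|I|}\int_I\int_I\Big(\frac{\xi(t)-\xi(s)}{t-s}\Big)^2ds\,dt\to0.\]
\end{enumerate}
\end{theorem}

Condition (b) is the vanishing form of Strichartz's criterion \cite{Str} for a half derivative to lie in BMO. Condition (a) is Pommerenke's geometric description \cite{Pom78} of the conformal maps with $\log f'\in\mathrm{VMOA}$. Neither fact is used below.

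Theorem \ref{SC} is proved in Section 2 and Theorem \ref{driving} in Section 3. Section 4 contains the proof of Theorem \ref{velocity}. In Section 5 we deduce Theorem \ref{regularity} and its corollary, and in Section 6 we prove Theorem \ref{endpoint}. The letter $c$ denotes positive constants that may change from line to line.

\section{Regulated slits and Schwarz--Christoffel mapping}
We use the Schwarz--Christoffel theorem for regulated domains \cite[Theorem 3.15]{Pom92}. For a regulated slit it says that $\arg f_t'$ is bounded in $\HH$, and that off a countable set its boundary value is the direction angle of $\partial H_t$. This angle is continued past a corner of interior angle $\vartheta$ by adding $\pi-\vartheta$. Hence, for the branch that vanishes at infinity,
\begin{equation}\label{argf}
\arg f_t'(x)=\begin{cases}\theta(s(x)),&C^-<x<\xi,\\ \theta(s(x))-\pi,&\xi<x<C^+,\\ 0,&x\notin[C^-,C^+].\end{cases}
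\end{equation}

\begin{proof}[Proof of Theorem \ref{SC}]
Write $f=f_t$ and $\lambda=\theta_0/\pi$, and define
\begin{align*}
G_1(z)&=\log f'(z)-\log(z-\xi)+\lambda\log(z-C^-)+(1-\lambda)\log(z-C^+),\\
G_2(z)&=\log(f(z)-\xi_0)-(1-\lambda)\log(z-C^-)-\lambda\log(z-C^+),\\
G_3(z)&=\sum_j\alpha_j\log\frac{f(z)-a_j}{z-A_j}.
\end{align*}
Arguments of points of $\HH$ are taken in $(0,\pi)$. Each quotient in $G_3$ is holomorphic in $\HH$, and continuous and zero-free on $\overline\HH\cup\{\infty\}$; we take the logarithm that vanishes at infinity. The three functions are then holomorphic in $\HH$, have bounded imaginary parts, and tend to $0$ at infinity.

Their imaginary parts vanish on $\RR\setminus[C^-,C^+]$. For $G_3$ this follows from the symmetry of the $a_j$, which also shows that $\sum_j\alpha_j\arg(x-A_j)$ is constant on $[C^-,C^+]$. On that interval, with $s=s(x)$, we find from \eqref{argf} that almost everywhere
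\[\im G_1=\theta(s)-\theta_0,\qquad \im G_2=\arg(\gamma(s)-\xi_0)-\theta_0,\]
while $\im G_3$ is the increment of $\sum_j\alpha_j\arg(w-a_j)$ along $\gamma[0,s]$. Since $\arg(\gamma(s)-\xi_0)\to\theta_0$ as $s\to0$, the function $G=2G_1+NG_2+G_3$ has $\im G(x)=2\psi(s(x))$ there. By the Schwarz integral formula,
\begin{equation}\label{G}
G(z)=\frac2\pi\int_{C^-}^{C^+}\frac{\psi(s(x))}{x-z}\,dx.
\end{equation}
Exponentiating gives the theorem.
\end{proof}

\section{Domains slit by arcs of variable phase}
The points $C^\pm(s,t)$ solve the Loewner equation in $t$, and both tend to $\xi(s)$ as $t\downarrow s$. In particular
\begin{equation}\label{LK}
L(s,t)=\int_s^tK(s,v)\,dv.
\end{equation}

\begin{proof}[Proof of \eqref{integrated} and of Theorem \ref{driving}(a)]
At infinity we have $\log f_t'(z)=O(z^{-2})$ and $\log(f_t(z)-a)=\log z-a/z+O(z^{-2})$. So the coefficient of $1/z$ on the left of \eqref{G} is
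\[2\xi+\mu^-C^-+\mu^+C^++\sum_j\alpha_jA_j-\Sigma_0.\]
On the right it is $-\frac2\pi\int\psi\,d\omega_t$, because $x\mapsto s(x)$ carries Lebesgue measure to $\omega_t$. This proves \eqref{integrated}.

The terms of \eqref{integrated} that precede the integral are locally absolutely continuous on $[0,T)$, and their sum has derivative $2V$. If $\psi$ has bounded variation on $[0,t]$, then \eqref{LK} gives
\[\int_0^t\psi\,d\omega_t=\int_{(0,t)}L(s,t)\,d\psi(s)=\int_0^t\int_{(0,v)}K(s,v)\,d\psi(s)\,dv.\]
Fubini's theorem applies since $K>0$ and $L(\cdot,t)$ is bounded. This proves (a).
\end{proof}

For (b) we need a formula for the increments of $\xi$. Let $0<t_1<t_2$. By \eqref{LK}, the restriction of $\omega_{t_1}-\omega_{t_2}$ to $[0,t_1]$ is the positive measure
\[d\nu(s)=\int_{t_1}^{t_2}d_sK(s,v)\,dv.\]
For any constant $k$, \eqref{integrated} therefore gives
\begin{multline}\label{increment}
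\xi(t_2)-\xi(t_1)=\int_{t_1}^{t_2}\Big(V(v)-\frac k\pi K(0,v)\Big)dv\\
-\frac1\pi\int_{t_1}^{t_2}(\psi-k)\,d\omega_{t_2}+\frac1\pi\int_0^{t_1}(\psi-k)\,d\nu.
\end{multline}
The masses involved satisfy
\begin{equation}\label{mass}
\nu[0,s]\le\int_{t_1}^{t_2}K(s,v)\,dv,\qquad \nu[0,t_1]\le L(t_1,t_2)=\omega_{t_2}[t_1,t_2].
\end{equation}

\begin{lemma}\label{kernel}
Let $\gamma$ be regulated and let $\psi$ be continuous at $t>0$. Then for all $s<v$ in some neighbourhood of $t$,
\[L(s,v)\le6\sqrt{v-s},\qquad K(s,v)\le\frac4{\sqrt{v-s}}.\]
\end{lemma}

\begin{proof}
Let $m_-$ and $m_+$ be the minimum and maximum of $\xi$ on $[s,v]$. By the Loewner equation, $(C^+(s,\cdot)-m_-)^2$ has derivative at least $4$, and $(C^+(s,\cdot)-m_+)^2$ has derivative at most $4$ wherever $C^+>m_+$. Hence $C^+(s,v)-2\sqrt{v-s}\in[m_-,m_+]$. The same argument applies to $C^-$, so
\begin{equation}\label{compare}
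\Big|\,|C^\pm(s,v)-\xi(v)|-2\sqrt{v-s}\,\Big|\le\osc_{[s,v]}\xi.
\end{equation}

Choose $0<a<t<a'$ with $|\psi-\psi(t)|\le1/20$ on $[a,a']$. Use \eqref{increment} with $k=\psi(t)$ and $t_1,t_2$ close to $t$. The first integral, and the part of the last one over $[0,a]$, are $O(t_2-t_1)$. By \eqref{mass} the rest is at most $L(t_1,t_2)/30$. Taking the supremum over $[t_1,t_2]\subset[s,v]$ and using \eqref{compare}, we get
\[\osc_{[s,v]}\xi\le c(v-s)+\tfrac1{30}\big(4\sqrt{v-s}+2\osc_{[s,v]}\xi\big).\]
So $\osc_{[s,v]}\xi\le\sqrt{v-s}$ when $s,v$ are close enough to $t$, and \eqref{compare} gives the lemma.
\end{proof}

Write $h=t_2-t_1$. When $[t_1-u,t_2]$ lies in this neighbourhood, \eqref{mass} becomes
\begin{equation}\label{mass2}
\nu[0,t_1-u]\le\frac{4h}{\sqrt u},\qquad\nu[0,t_1]+\omega_{t_2}[t_1,t_2]\le12\sqrt h.
\end{equation}

\begin{proof}[Proof of Theorem \ref{driving}(b) and (c)]
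Take $k=\psi(t)$ in \eqref{increment}, with one of $t_1,t_2$ equal to $t$. Fix a small $\delta>0$ and split the range of the last two integrals into three parts.

By \eqref{mass2}, the part $[t_1-h,t_2]$ contributes at most $12m(2h)\sqrt h$. This is $o(h)$, because the hypothesis on $m$ forces $m(u)=o(\sqrt u)$.

The part $[t-\delta,t_1-h]$ is covered by the intervals $[t_1-2u,t_1-u]$ with $u=2^jh\le\delta$, $j\geq0$. It contributes at most
\[\sum_u m(3u)\frac{4h}{\sqrt u}\le ch\int_0^{6\delta}m(u)u^{-3/2}\,du.\]
The same dyadic estimate shows that the integral in \eqref{ode} converges absolutely.

On $[0,t-\delta]$ we have $K(\cdot,v)\to K(\cdot,t)$ uniformly as $v\to t$. So $\nu/h$ converges weakly there to $d_sK(s,t)$, which has no atoms. Since $\psi$ is bounded and has only countably many discontinuities, the integrals of $\psi-k$ converge too. Dividing \eqref{increment} by $h$ and letting first $h\to0$ and then $\delta\to0$ proves (b).

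If the phase is constant, then $\dot\xi=V$ by (b). Conversely, suppose that $\dot\xi=V$. Then $(\xi,C^\pm,A_j)$ solves a smooth system of ordinary differential equations, so $\xi$ is smooth on $(0,T)$. By Theorem \ref{regularity}, whose proof does not use (c), so is $\psi$. Hence the bracket in \eqref{ode} vanishes for every $t$. If $\psi$ had a positive maximum on some $[0,t']$, the bracket would be positive at a point where it is attained. A negative minimum is excluded in the same way, so $\psi\equiv0$.
\end{proof}

Formula \eqref{increment} also gives the estimate from which the proof of Theorem \ref{regularity} will start. For slits that are $C^{1,\beta}$ down to the base in a suitable sense, a better exponent is in \cite{RW}. We need a version that assumes nothing outside $J$.

\begin{proposition}\label{apriori}
Let $\gamma$ be any slit and suppose that $\gamma(J)$ is a $C^{1,\beta}$ arc, $0<\beta<1$. Then $\xi\in C^{(1+\beta)/2}_\loc(J)$.
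\end{proposition}

\begin{proof}
Fix $t\in J$. We first show that
\begin{equation}\label{half}
|\gamma(v)-\gamma(s)|\le c\sqrt{v-s}\quad\text{for $s<v$ near $t$.}
\end{equation}
Since $\gamma$ is simple and has a continuous tangent near $t$, there is $r>0$ such that, for $s$ near $t$, the open disc $\Delta_s$ with centre $\gamma(s)+re^{i\theta(s)}$ and radius $r$ lies in $H_s$. The value of $\im g_s$ at the centre is bounded below, by continuity. For $v-s$ small, $\gamma(v)$ lies in $\Delta_s$ at distance at least $|\gamma(v)-\gamma(s)|/2$ from $\partial\Delta_s$. Harnack's inequality gives $|\gamma(v)-\gamma(s)|\le c\im g_s(\gamma(v))$. The Loewner equation gives $\im g_s(\gamma(v))\le2\sqrt{v-s}$, and \eqref{half} follows. Thus $\theta$ is H\"older continuous of order $\beta/2$ in the capacity parameter near $t$.

Next choose $a\in J$ with $a<t$. We claim that the slit $v\mapsto g_a(\gamma(a+v))$, $a+v\in J$, is regulated. Only its base needs attention. The map $\sqrt{f_a-\gamma(a)}$ opens the tip of $\gamma[0,a]$ and sends an interval around $\xi(a)$ onto an arc with continuous tangent. By Lindel\"of's theorem \cite[Theorem 3.2]{Pom92}, localized by reflection, the argument of its derivative is continuous at $\xi(a)$. The arc $\sqrt{\gamma(a+v)-\gamma(a)}$ has a limiting tangent direction as $v\downarrow0$. Hence so does its preimage, which proves the claim.

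The new slit has driving function $\xi(a+\cdot)$. Its tangent angle is $\theta+\arg g_a'(\gamma)$, which is again H\"older of order $\beta/2$ near the point in question. So we may assume that $\gamma$ is regulated. Use \eqref{increment} with $Q=1$ and $k=\psi(t_1)$, for $t_1,t_2$ near $t$. Splitting dyadically as before and using \eqref{mass2}, we obtain
\[|\xi(t_2)-\xi(t_1)|\le c\Big(h+h^{\beta/2}\sqrt h+h\sum_{j\ge0}(2^jh)^{(\beta-1)/2}\Big)\le ch^{(1+\beta)/2}.\qedhere\]
\end{proof}

\section{The velocity of the slit}
For $0<u\le t$ define
\[Z(t,u)=g_{t-u}(\gamma(t))-\xi(t-u),\qquad P(t,u)=\frac{i}{\sqrt u\,g_{t-u}'(\gamma(t))}.\]
Both quantities come from \cite{Wong}. The Loewner equation and its derivative in $z$ give
\begin{equation}\label{Z}
Z(t,u)=\xi(t)-\xi(t-u)-\int_0^u\frac{2\,dv}{Z(t,v)},\qquad \partial_u\log g_{t-u}'(\gamma(t))=\frac2{Z^2}.
\end{equation}
Our method is to solve the first equation by iteration, treating $Z(\cdot,u)$ as an element of a function space.

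\subsection*{A fixed point equation}
Assume that
\begin{equation}\label{little}
|\xi(t)-\xi(s)|=o(|t-s|^{1/2})\quad\text{as $t-s\to0$, locally uniformly in $J$.}
\end{equation}
Fix $t_0\in J$. Let $\tilde\xi$ be the product of $\xi$ with a smooth cutoff that has compact support in $J$ and equals $1$ on an open interval $J_0\ni t_0$. Put
\[b(t,u)=\frac{\tilde\xi(t)-\tilde\xi(t-u)}{\sqrt u}\qquad(t\in\RR,\ u>0).\]
Then $|b(t,u)|\le\kappa(u)$ for an increasing function $\kappa$ with $\kappa(0+)=0$. Choose $u_0$ with $\kappa(u_0)\le1/4$. Define $F(y)=y^2/(1+y)$ and two operators acting in the variable $u$:
\[\cA w(u)=\frac1{2\sqrt u}\int_0^u\frac{w(v)}{\sqrt v}\,dv,\qquad \cB w(u)=\frac1{2u}\int_0^uw(v)\,dv.\]

\begin{lemma}\label{fixed}
The iterates $y_0=0$, $y_{n+1}=(b-\cB b)/(2i)+\cB F(y_n)$ satisfy $|y_n(t,u)|\le\kappa(u)$. They converge uniformly on $\RR\times(0,u_0]$ to a continuous solution of
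\begin{equation}\label{y}
y=\frac{b-\cB b}{2i}+\cB F(y).
\end{equation}
If $u\le u_0$ and $[t-u,t]\subset J_0$, then $Z(t,u)=2i\sqrt u\,(1+y(t,u))$.
\end{lemma}

\begin{proof}
For $|y|\le1/4$ we have $|F(y)|\le|y|/3$ and $|F'(y)|\le1$. Also $|\cB w(u)|\le\frac12\sup_{(0,u]}|w|$. The bound on $y_n$ follows by induction, since $\frac34+\frac16<1$, and the iteration contracts by a factor $1/2$.

Fubini's theorem gives $\cA\cB=\cA-\cB$. Applying $1+\cA$ to \eqref{y} therefore yields $y+\cA y=b/(2i)+\cA F(y)$. Since $\cA1=1$ and $1-y+F(y)=1/(1+y)$, this reads
\[1+y=\frac b{2i}+\cA\Big(\frac1{1+y}\Big).\]
So $\tilde Z=2i\sqrt u(1+y)$ satisfies the first equation in \eqref{Z}. Consequently $w(s)=\xi(s)+\tilde Z(t,t-s)$ solves the Loewner equation in $\HH$ for $t-u\le s<t$, and tends to $\xi(t)$ as $s\uparrow t$. The point $f_{t-u}(w(t-u))$ thus lies in $H_s$ for all $s<t$ but not in $H_t$. It must be $\gamma(t)$, and so $\tilde Z=Z$.
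\end{proof}

By \eqref{Z} and the lemma,
\begin{equation}\label{P}
-u\,\partial_u\log P=\tfrac12\big(1-(1+y)^{-2}\big)=y+F_1(y),
\end{equation}
where $F_1$, like $F$, is holomorphic in the unit disc with a double zero at $0$.

\begin{lemma}\label{chord}
Assume \eqref{little}. As $h=t_2-t_1\downarrow0$, uniformly for $t_1\le t\le t_2$ near $t_0$,
\[\gamma(t_2)-\gamma(t_1)=(1+o(1))\,h\,P(t,h).\]
\end{lemma}

\begin{proof}
Choose $u=u(h)$ so that $u/h\to\infty$ slowly enough that $u\to0$ and $\kappa(2u)u/h\to0$. Put $s=t-u$. By Lemma \ref{fixed}, for $v\in[t_1,t_2]$,
\[g_s(\gamma(v))=\xi(s)+2i\sqrt{v-s}+O(\kappa(2u)\sqrt u).\]
These points have imaginary part $(2+o(1))\sqrt u$ and lie within $o(\sqrt u)$ of each other. Moreover $g_s(\gamma(t_2))-g_s(\gamma(t_1))=(1+o(1))ih/\sqrt u$. Koebe's distortion theorem for $f_s$ now gives $\gamma(t_2)-\gamma(t_1)=(1+o(1))hP(t,u)$. Finally, \eqref{P} shows that $|\log P(t,u)-\log P(t,h)|\le c\kappa(u)\log(u/h)\to0$.
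\end{proof}

\subsection*{Function spaces}
We use the following standard facts; see \cite{Tri} and \cite[Chapters 2, 4 and 5]{RS}, and \cite{Sch} for the last one. Here $\sigma>0$, and $\cE$ is any of the scales in Theorem \ref{regularity}. On $B^\sigma_{p,\infty}(\RR)$ we take the norm
\[\|w\|_{(\sigma)}=\|w\|_{L^p}+\sup_{0<h\le1}h^{-\sigma}\|\Delta_h^kw\|_{L^p},\]
where $\Delta^k_h$ is the difference operator of a fixed order $k>\sigma$. Minkowski's integral inequality and Fatou's lemma hold for this norm.
\begin{enumerate}
\item[(F1)] $B^{\sigma'}_{p,\infty}\subset\cE^\sigma\subset B^\sigma_{p,\infty}\subset\Lambda^{\sigma-1/p}$ for $\sigma'>\sigma$, and $\Lambda^\sigma_\loc\subset B^\sigma_{p,\infty,\loc}$. A function is in $\cE^{\sigma+1}_\loc$ if and only if its derivative is in $\cE^\sigma_\loc$.
\item[(F2)] $\|w_1w_2\|_{(\sigma)}\le c(\|w_1\|_\infty\|w_2\|_{(\sigma)}+\|w_1\|_{(\sigma)}\|w_2\|_\infty)$. For $0\le\rho<1$ we have $\|w-w(\cdot-u)\|_{(\sigma)}\le cu^\rho\|w\|_{(\sigma+\rho)}$.
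\item[(F3)] If $w\in\cE^\sigma_\loc$ is continuous and $\Phi$ is smooth near its range, then $\Phi\circ w\in\cE^\sigma_\loc$.
\item[(F4)] $D^{1/2}$ has the elliptic symbol $(i\lambda)^{1/2}$ and a kernel that is smooth off the diagonal. Hence $\xi\in\cE^{\sigma+1/2}_\loc(J)$ if and only if $D^{1/2}\xi\in\cE^\sigma_\loc(J)$.
\item[(F5)] Composition with a $C^r$ diffeomorphism preserves $\cE^\sigma_\loc$ if $r\ge1$ and $r>\sigma$.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{velocity}]
We work near $t_0\in J$, and we may take $\kappa(u)=Mu^\epsilon$. By \eqref{P}, $\log P(t,u)$ converges uniformly as $u\to0$. Lemma \ref{chord} shows that $\gamma$ is $C^1$ with $\dot\gamma=P(\cdot,0+)\neq0$. We recover Wong's formula in the form
\begin{equation}\label{wong}
\log\dot\gamma(t)=\log P(t,r)+\int_0^r\big(y+F_1(y)\big)\frac{du}u\qquad\text{for small }r>0.
\end{equation}

\emph{Step 1: the nonlinear terms.} Put $\eta=\epsilon/2$ and $\|\cdot\|=\|\cdot\|_{(\tau+\eta)}$. Since $\tilde\xi\in B^{\tau+1/2}_{p,\infty}(\RR)$, (F2) with $\rho=1/2-\eta$ gives, after enlarging $M$,
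\begin{equation}\label{b}
\|b(\cdot,u)\|\le Mu^{-\eta}\qquad(u>0).
\end{equation}
By (F2) and induction, $\|w^k\|\le(c\|w\|_\infty)^{k-1}\|w\|$. Summing the power series, we get
\[\|F(w)\|+\|F_1(w)\|\le c\|w\|_\infty\|w\|\]
whenever $\|w\|_\infty$ is small enough. We shrink $u_0$ so that this applies to every $y_n(\cdot,u)$. Note that $\cB(u^{-\eta})\le u^{-\eta}$. If $\|y_n(\cdot,u)\|\le2Mu^{-\eta}$ on $(0,u_0]$, it follows that
\[\|y_{n+1}(\cdot,u)\|\le Mu^{-\eta}+2cM^2u^{\epsilon-\eta}\le2Mu^{-\eta},\]
provided that $2cMu_0^\epsilon\le1$, which we may also assume. By induction and Fatou's lemma,
\begin{equation}\label{gain}
\|y(\cdot,u)\|\le2Mu^{-\eta},\qquad\|(\cB F(y))(\cdot,u)\|+\|F_1(y(\cdot,u))\|\le cu^{\eta}.
\end{equation}

\emph{Step 2: the distant past.} Choose $\delta\le u_0/4$ with $[t_0-3\delta,t_0+\delta]\subset J_0$. Let $\chi$ be a smooth function equal to $0$ on $(-\infty,t_0-3\delta]$ and to $1$ on $[t_0-2\delta,\infty)$. For functions on $|t-t_0|<\delta$, write $\equiv$ for equality modulo $B^{\tau+\eta}_{p,\infty,\loc}$.

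Put $r=t-s$ in \eqref{wong} and integrate against $\dot\chi(s)\,ds$. The factor $i/\sqrt{t-s}$ in $P$ produces a smooth function of $t$, so
\[\log\dot\gamma(t)\equiv\Psi(\gamma(t))+\int_0^{4\delta}\chi(t-u)\big(y+F_1(y)\big)\frac{du}u,\]
where $\Psi=-\int\dot\chi(s)\log g_s'\,ds$ is holomorphic in $H_{t_0-2\delta}$. By \eqref{gain}, the integral over $[\delta,4\delta]$ is $\equiv0$. For $u\le\delta$ we have $\chi(t-u)=1$. Substituting \eqref{y} and using \eqref{gain} again, we obtain
\[\log\dot\gamma\equiv\Psi\circ\gamma+\frac1{2i}\int_0^\delta(b-\cB b)\frac{du}u.\]

\emph{Step 3: the linear term.} By Fubini's theorem and \eqref{b},
\[\int_0^\delta(b-\cB b)\frac{du}u=\frac12\int_0^\delta b\,\frac{du}u+\frac1{2\delta}\int_0^\delta b\,du\equiv\frac12\int_0^\infty b\,\frac{du}u=\sqrt\pi\,D^{1/2}\tilde\xi.\]
Since $D^{1/2}(\xi-\tilde\xi)$ is smooth on $J_0$, we conclude that $\mathcal R\equiv\Psi\circ\gamma$.

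It remains to see that $\Psi\circ\gamma\equiv0$. Suppose that $\gamma\in B^\rho_{p,\infty,\loc}$ near $t_0$; this is true for $\rho=1$. By (F3) and (F4), $\log\dot\gamma$ and hence $\dot\gamma$ lie in $B^{\min(\rho,\tau)}_{p,\infty,\loc}$. So $\rho$ may be replaced by $\min(\rho,\tau)+1$. After finitely many steps we reach $\rho=\tau+1$, and (F3) finishes the proof.
\end{proof}

\section{Applying Theorems \ref{driving} and \ref{velocity}}
\begin{proof}[Proof of Theorem \ref{regularity}]
Assume any one of (a), (b), (c). Then $\xi\in C^{1/2+\epsilon}_\loc(J)$ for some $\epsilon\in(0,1/2)$. Under (a) this follows from (F1), as $\sigma>1/p$. Under (b) or (c), (F1) shows that $\gamma(J)$ is a $C^{1,\beta}$ arc for some $\beta>0$, and Proposition \ref{apriori} applies.

So Theorem \ref{velocity} is available. Put $\eta=\epsilon/2$ and $\theta=\arg\dot\gamma$, and let $\ell$ be an arclength function on $J$, so that $\dot\ell=|\dot\gamma|$. Call $\tau>0$ \emph{attained} if $\xi\in B^{\tau+1/2}_{p,\infty,\loc}(J)$. By (F1), $\epsilon$ is attained.

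Let $\tau$ be attained. Since $D^{1/2}\xi$ is real, taking real and imaginary parts in Theorem \ref{velocity} shows that
\[\log\dot\ell\quad\text{and}\quad\theta+\tfrac{\sqrt\pi}2D^{1/2}\xi\quad\text{lie in }B^{\tau+\eta}_{p,\infty,\loc}(J).\]
The function $\ell$ is a $C^1$ diffeomorphism. If $\tau+\eta>1$, then (F1) and (F3) show that $\ell$, and hence $\ell^{-1}$, is of class $C^r$ for every $r<\tau+\eta$. By (F1) and (F3)--(F5), for every $0<\rho<\tau+\eta$ and each of our scales $\mathcal F$ with the given $p$,
\begin{equation}\label{chain}
\xi\in\mathcal F^{\rho+1/2}_\loc\iff\theta\in\mathcal F^\rho_\loc\iff\dot\gamma\in\mathcal F^\rho_\loc\iff e^{i\theta}\circ\ell^{-1}\in\mathcal F^\rho_\loc.
\end{equation}
For $\mathcal F=\cE$ and $\rho=\sigma$, the first, third and fourth conditions are (a), (b) and (c). So we are done if $\sigma<\tau+\eta$.

If $\sigma\ge\tau+\eta$, our assumption implies one of the conditions in \eqref{chain} for $\mathcal F=B_{p,\infty}$ and $\rho=\tau+\eta/2$. Then $\tau+\eta/2$ is attained. As $\eta$ does not depend on $\tau$, we reach $\sigma<\tau+\eta$ after finitely many steps.
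\end{proof}

The positive assertions of Corollary \ref{conjecture} follow by taking $\cE^\sigma=\Lambda^\sigma$, since $C^{k+1}\subset C^{k,1}\subset\Lambda^{k+1}$ locally. The negative assertion comes from an example.

\subsection*{An example}
Let $k\ge1$ be an integer and let
\[\xi(t)=(t-1)^k\log|t-1|,\qquad 0\le t<2,\]
with $\xi(1)=0$. This function belongs to $\Lambda^k$. Its H\"older-$1/2$ seminorm is small on short intervals, so it generates a slit by the theorem of Marshall and Rohde \cite{MR}. By Theorem \ref{regularity}, $\gamma(0,2)$ is a $C^{k+1/2}$ arc. However, $\xi^{(k-1)}$ is the sum of $k!\,(t-1)\log|t-1|$ and a linear function, so it is not Lipschitz at $t=1$.

\section{Asymptotically smooth slits}
\begin{proof}[Proof of Theorem \ref{endpoint}]
Both conditions are local, so we work near a point $t_0\in J$. All limits below are uniform for $t$ near $t_0$. Write $Z=X+iY$. By \eqref{Z},
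\begin{equation}\label{XY}
\partial_uY=\frac{2Y}{|Z|^2},\qquad\xi(t)-\xi(t-u)=X+\int_0^u\frac{2X}{|Z|^2}\,dv.
\end{equation}

\emph{Step 1: each condition implies \eqref{little}.} Under (b), the mean oscillation of $\xi$ over $I$ is $o(|I|^{1/2})$. Comparing the means of $\xi$ over successive halves of $I$ that shrink to either endpoint gives \eqref{little}.

Now assume (a), and put $s=t-u$. The number $\pi^{-1}\arg Z(t,u)$ is the harmonic measure at $\gamma(t)$, in $H_s$, of the left side of the slit together with $(-\infty,\xi_0)$. Apply the similarity that sends $\gamma(s)$ to $0$ and $\gamma(t)$ to $1$. Let $w(x)$ be the point on the image of $\gamma[0,s]$ at arclength $x$ from $0$, and fix a large $x_0$. As $u\to0$, (a) gives
\[|w(x)|\le x,\qquad|w(x)-1|\ge(1-o(1))(x+1)\qquad(0\le x\le x_0).\]
Hence $w(x)\to-x$ uniformly on $[0,x_0]$. The rest of the boundary eventually lies outside the disc $|w|<x_0/2$. This follows from (a) for the part of $\gamma$ in a fixed short time interval before $s$, and from the simplicity of $\gamma$ for the remainder.

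Let $u\to0$ and then $x_0\to\infty$. By Beurling's estimate, the harmonic measure at $1$ of each side of the slit tends to that of one side of $(-\infty,0]$ in $\mathbb C\setminus(-\infty,0]$, which is $1/2$. Thus $X=o(Y)$ as $u\to0$. The first equation in \eqref{XY} then gives $Y^2=(4+o(1))u$, and the second gives \eqref{little}.

From now on we may use Lemmas \ref{fixed} and \ref{chord}.

\emph{Step 2: a formula for the length.} Put
\[\Pi(t,u)=\frac{2}{Y\,|g'_{t-u}(\gamma(t))|},\qquad S_r(t)=\int_0^r\frac{4X^2}{|Z|^4}\,du\in[0,\infty].\]
By Lemma \ref{fixed}, $\Pi=(1+o(1))|P|$ as $u\to0$. By \eqref{Z} and \eqref{XY},
\[\partial_u\log\Pi=-\frac2{|Z|^2}-\frac{2(X^2-Y^2)}{|Z|^4}=-\frac{4X^2}{|Z|^4}.\]
(A computation of this kind is used for finite energy driving functions in \cite{FS}.) So $\Pi(t,u)$ increases to $\Pi(t,r)e^{S_r(t)}$ as $u\downarrow0$. Let $I=[t_1,t_2]$ and $r=|I|$. By Lemma \ref{chord} and monotone convergence,
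\[\length\gamma(I)=\lim_{h\downarrow0}\int_{t_1}^{t_2-h}\frac{|\gamma(t+h)-\gamma(t)|}h\,dt=\int_I\Pi(t,r)e^{S_r(t)}\,dt,\]
whether or not the length is finite. Lemma \ref{chord} also gives $r\,\Pi(t,r)=(1+o(1))|\gamma(t_2)-\gamma(t_1)|$ for $t\in I$. Therefore (a) is equivalent to
\begin{equation}\label{expS}
\frac1{|I|}\int_Ie^{S_{|I|}(t)}\,dt\to1.
\end{equation}

\emph{Step 3: comparison with the driving function.} Put
\[U_r(t)=\int_0^rb(t,u)^2\,\frac{du}u=\int_0^r\Big(\frac{\xi(t)-\xi(t-u)}{u}\Big)^2du.\]
We claim that $c^{-1}U_r\le S_r\le cU_r$ for small $r$, with an absolute constant $c$. Fix $t$ and let $|\cdot|_2$ be the norm of $L^2((0,r),du/u)$. In this space $\cA$ and $\cB$ have norms at most $1$ and $1/2$, by Minkowski's inequality. Let $x=X/\sqrt u=-2\im y$. Since $|Z|^2=4u|1+y|^2$ and $|y|\le1/4$, $S_r$ is comparable to $|x|_2^2$.

The iterates in Lemma \ref{fixed} satisfy $|y_{n+1}|_2\le\frac34|b|_2+\frac16|y_n|_2$. Hence $|y|_2\le|b|_2$, and so $|x|_2\le2|b|_2$. In the other direction, \eqref{XY} gives $|b|\le|x|+2\cA|x|$, so $|b|_2\le3|x|_2$. This proves the claim.

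The double integral in (b) is at most $2\int_IU_{|I|}$. In turn, $\int_IU_{|I|}$ is at most the same double integral over the concentric interval of length $3|I|$. So (b) is equivalent to
\begin{equation}\label{meanU}
\frac1{|I|}\int_IU_{|I|}(t)\,dt\to0.
\end{equation}

\emph{Step 4: conclusion.} Since $S\le e^S-1$, \eqref{expS} implies \eqref{meanU}. Conversely, assume \eqref{meanU}. Let $r=|I|$, and let $I'\subset I$ be an interval of length $r'$. For $t,t'\in I'$, the increments $\xi(t)-\xi(t-u)$ and $\xi(t')-\xi(t'-u)$ differ by at most $2\kappa(r)\sqrt{r'}$. For $u\le r$, each has modulus at most $\kappa(r)\sqrt u$. Hence
\[\osc_{I'}(U_r-U_{r'})\le\int_{r'}^r4\kappa(r)^2\sqrt{r'}\,u^{-3/2}\,du\le8\kappa(r)^2.\]
The function $U_{r'}$ is nonnegative, and by \eqref{meanU} its mean over $I'$ tends to $0$ as $r\to0$, uniformly in $I'$. Thus both the mean of $U_r$ over $I$ and its norm in $\mathrm{BMO}(I)$ tend to $0$. By the John--Nirenberg inequality, the mean of $e^{cU_r}$ over $I$ tends to $1$ for each fixed $c$. Together with Step 3 this gives \eqref{expS}.
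\end{proof}

\end{document}
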